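\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{setspace}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{observation}[equation]{Observation}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vu}{\mathbf{u}}
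\newcommand{\vv}{\mathbf{v}}
\newcommand{\tp}{^{\intercal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\DPD}[1]{\dim\partial^{<\infty}(#1)}
\newcommand{\SP}[1]{\Sigma{\wedge}\Sigma\Pi^{[#1]}}

\title{Polynomial-Time Identity Tests for Sums of Powers of Quadratics\\ from Multiplication Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Sums of powers of quadratic polynomials are among the simplest depth-4 circuits of unbounded top fan-in.
For this model we have exponential lower bounds (Kayal, 2012) and a deterministic identity test that runs in quasi-polynomial time (Forbes, 2015).
It has remained open whether there is a polynomial-time test, even when the algorithm may inspect the circuit.

We give such a whitebox test over the rationals, with no restriction on the number of variables, the number of summands or the exponents.
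More generally, we test whether $P(q_1,\ldots,q_m)$ is zero, for any quadratics $q_i$, in time polynomial in the input size and the dimension of partial derivatives of $P$.
For $n$-variate inner polynomials of any degree $\delta$, we give a second test whose running time is $(2\delta)^{O(n)}$ times a fixed polynomial in the input size.

Both tests start from a construction of Bhargava and Tengse (2024), which expresses $P$ through the multiplication tables of its apolar ideal.
These matrices commute, so the classical formula for a Gaussian integral applies to them, and it yields the norm of $P(q_1,\ldots,q_m)$ exactly.
\end{abstract}

\section{Introduction}

Suppose that we are handed the following expression, with all its coefficients in plain view.
How long does it take to decide, without tossing coins, whether everything cancels?
\begin{equation}\label{eq:model}
  f(x_1,\ldots,x_n) = c_1\, q_1(\x)^{d_1} + c_2\, q_2(\x)^{d_2} + \cdots + c_s\, q_s(\x)^{d_s},
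  \qquad \deg q_j \le 2,\quad d_j\le d.
\end{equation}

The best published bound that we know is $(nd)^{O(\log s)}$, and it is due to Forbes~\cite{For15}.
A randomized algorithm needs only polynomial time, since it can evaluate $f$ at a random point.

This is an instance of \emph{polynomial identity testing} (PIT).
A test is called \emph{whitebox} if it reads the expression, and \emph{blackbox} if it only evaluates $f$ on a fixed set of points, known as a \emph{hitting set}.
The test of Forbes is blackbox, whereas our opening question is the whitebox one.

\subsection{Sums of powers}

When the $q_j$ are allowed to have degree $\delta$, an expression like \eqref{eq:model} is called a $\SP{\delta}$ circuit.
Exponents count towards its size in unary.

For $\delta=1$, identity testing is well understood.
Saxena~\cite{Sax08} gave a polynomial-time whitebox test, by converting the circuit into a branching program and running the algorithm of Raz and Shpilka~\cite{RS05}.
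Forbes, Ghosh and Saxena~\cite{FGS18} gave a polynomial-time blackbox test for logarithmically many variables.
Recently, Bhardwaj, Lakhani, Mukhopadhyay, Saptharishi, Shastri and Sinhababu~\cite{BLM26} removed the restriction on the number of variables, in characteristic zero.

For $\delta\ge 2$, much less is known.
Kayal~\cite{Kay12} proved an exponential lower bound by introducing \emph{shifted partial derivatives}.
Forbes~\cite{For15} turned this method into hitting sets of size $(nd)^{O(\delta\log s)}$.
He also handled summands that are multiplied by arbitrary monomials, and so obtained a quasi-polynomial test for whether a constant-degree polynomial divides a sparse one, a problem that goes back to Saha, Saptharishi and Saxena~\cite{SSS13}.
Shpilka and Tal~\cite{ST26}, and Kaplan, Shpilka and Tal~\cite{KST26}, construct polynomial-size hitting sets when the summands share an exponent $d$ with $d+1\ge (s-1)^2$.
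For unrestricted exponents the following has been open, even for $\delta=2$ (see e.g.\ \cite{For15,DDS21}).

\begin{question}\label{q:main}
Is there a deterministic polynomial-time whitebox PIT for $\SP{\delta}$ circuits?
\end{question}

\subsection{Partial derivatives and commuting matrices}

The tests for $\delta=1$ exploit the fact that a short sum of powers of linear forms has a small \emph{dimension of partial derivatives}, a measure due to Nisan and Wigderson~\cite{NW97}.

\begin{definition}[Dimension of partial derivatives]
For a polynomial $P$, we write $\partial^{<\infty}(P)$ for the linear span of $P$ and its partial derivatives of all orders, and $\DPD{P}$ for the dimension of this space.
\end{definition}

This measure is already large for a single power of a quadratic.
Indeed, every multilinear monomial of degree $d$ is a scalar multiple of a derivative of $(x_1^2+\cdots+x_n^2)^d$.
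However, \eqref{eq:model} is a composition $P(q_1,\ldots,q_s)$, and the \emph{outer} polynomial $P=\sum_j c_jy_j^{d_j}$ has at most $s(d+1)$ independent derivatives.

Bhargava and Tengse~\cite{BT24}, building on Ramya and Tengse~\cite{RT22}, showed that a polynomial with few derivatives has a small \emph{commutative} read-once branching program.
Their matrices are the multiplication tables of the apolar ideal, and their program has the following form.

\begin{definition}[Table representation]\label{def:tables}
A \emph{table representation} of width $w$ for $P\in\Q[y_1,\ldots,y_m]$ consists of pairwise commuting nilpotent matrices $A_1,\ldots,A_m\in\Q^{w\times w}$ and vectors $\vu,\vv\in\Q^w$ such that
\[
   P(\y) = \vu\tp\exp(y_1A_1)\cdots\exp(y_mA_m)\,\vv = \vu\tp\exp(y_1A_1+\cdots+y_mA_m)\,\vv .
\]
\end{definition}

Every $P$ has such a representation of width $\DPD{P}$ (Lemma~\ref{lem:tables}).
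If we substitute quadratics for the $y_i$, we get the exponential of a quadratic whose coefficients commute.
Such an exponential can be integrated in closed form, and this is the source of our main result.

\subsection{Our contribution}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that takes a table representation of $P\in\Q[y_1,\ldots,y_m]$ and polynomials $q_1,\ldots,q_m\in\Q[x_1,\ldots,x_n]$ of degree at most $2$, and decides whether $P(q_1,\ldots,q_m)$ is the zero polynomial.
If it is not, the algorithm finds an integer point where it does not vanish.
The running time is polynomial in the bit length of the input.
\end{theorem}

This answers Question~\ref{q:main} for $\delta=2$ over the rationals.
It also extends Saxena's test for sums of products of a few powers~\cite{Sax08} from linear forms to arbitrary quadratics.

\begin{corollary}\label{cor:main}
Over $\Q$, $\SP{2}$ circuits have a deterministic polynomial-time whitebox PIT.
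More generally, an expression $\sum_{j} c_j\prod_{i} q_{j,i}^{\,e_{j,i}}$ with $\deg q_{j,i}\le 2$ can be tested in time polynomial in its bit length and in $\sum_j\prod_i(e_{j,i}+1)$.
\end{corollary}

The theorem also covers outer polynomials that are not known to be short sums of powers.
For example, it tests sums of $k\times k$ determinants with quadratic entries in time $2^{O(k)}$ times a polynomial (Section~\ref{sec:det}).
Blackbox access to the outer polynomial is enough (Corollary~\ref{cor:outer}).

\paragraph*{Higher degrees.}
For $\delta\ge3$ we do not resolve Question~\ref{q:main} in general.
We resolve it for constant $\delta$ and logarithmically many variables, where expanding the circuit would still take quasi-polynomial time.
Here we can also allow monomial factors.

\begin{theorem}\label{thm:few}
Let $f=\sum_{j=1}^s \x^{\ve_j}\,P_j(q_1,\ldots,q_m)$, where $q_1,\ldots,q_m\in\Q[x_1,\ldots,x_n]$ have degree at most $\delta\ge1$, each $P_j$ is given by a table representation, and each $\ve_j$ is given in unary.
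If the input has bit length $N$, then one can decide whether $f=0$ in deterministic time $(2\delta)^{O(n)}\cdot N^{O(1)}$.
Both implied constants are absolute.
\end{theorem}

\begin{corollary}\label{cor:div}
Let $f,g$ be rational polynomials, given as lists of monomials with unary exponents, of total bit length $N$.
Suppose that $g$ has degree $\delta\ge 1$ and depends on $t$ variables.
Then one can decide whether $g$ divides $f$ in deterministic time $(2\delta)^{O(t)}\cdot N^{O(\delta)}$.
\end{corollary}

\paragraph*{Earlier ideas that we use.}
The table representation is from \cite{BT24}.
Brand and Pratt~\cite{BP21} had earlier computed over apolar algebras, including that of the determinant, to obtain parameterized algorithms.
Testing a rational polynomial by computing a sum of squares appears in the work of Arvind, Joglekar and Srinivasan~\cite{AJS09} on noncommutative branching programs.
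The generating function for Gaussian moments of a quadratic is classical~\cite{MP92}, and Barvinok~\cite{Bar93} used it to integrate products of powers of a fixed number of quadratic forms in polynomial time.
Remark~\ref{rmk:classical} explains how close this comes to Corollary~\ref{cor:main}.
The counting argument behind Theorem~\ref{thm:few} is a form of the shifted partial derivative method~\cite{Kay12,For15}, combined with the idea of counting the divisors of an extremal monomial~\cite{FGS18}.
Differential equations satisfied by sums of powers are also central to \cite{ST26,KST26}.

\section{Preliminaries}

All inputs are rational, and running times count bit operations.

\paragraph*{Notation}
\begin{itemize}
  \item We write $[n]=\{1,\ldots,n\}$ and $\x^{\ve}=x_1^{e_1}\cdots x_n^{e_n}$. For $S\subseteq[n]$, $\x_S$ denotes the variables indexed by $S$.
  \item For exponent vectors, $\beta\le\alpha$ means that $\beta_i\le\alpha_i$ for all $i$, and $\prec$ is the degree-lexicographic order. It is a well-order that refines $\le$ and is preserved under addition.
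  \item The Euler derivative in $x_i$ is $\theta_i=x_i\,\partial/\partial x_i$, and $\theta^{\beta}=\prod_i\theta_i^{\beta_i}$.
\end{itemize}

\subsection{Formal definitions}

\begin{definition}[Admissible matrix polynomial]
A polynomial $Q(\x)$ with coefficients in $\Q^{w\times w}$ is \emph{admissible of width $w$} if its coefficient matrices are nilpotent and commute with one another.
\end{definition}

Commuting nilpotent matrices can be made strictly upper triangular simultaneously, so any product of $w$ of them is zero.
Hence $\exp Q=\sum_{k<w}Q^k/k!$ is a matrix polynomial, and commutativity gives $\theta_i\exp Q=(\theta_iQ)\exp Q$.

\begin{observation}\label{obs:closure}
For $i=1,2$, let $f_i=\vu_i\tp\exp(Q_i)\,\vv_i$ with $Q_i$ admissible of width $w_i$. Then
\begin{align*}
  f_1+f_2 &= (\vu_1\oplus\vu_2)\tp\,\exp(Q_1\oplus Q_2)\,(\vv_1\oplus\vv_2),\\
  f_1\cdot f_2 &= (\vu_1\otimes\vu_2)\tp\,\exp(Q_1\otimes I+I\otimes Q_2)\,(\vv_1\otimes\vv_2).
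\end{align*}
The two new matrix polynomials are admissible, of widths $w_1+w_2$ and $w_1w_2$ respectively, and have degree at most $\max(\deg Q_1,\deg Q_2)$.
\end{observation}

The second identity holds because $Q_1\otimes I$ commutes with $I\otimes Q_2$.

\subsection{Multiplication tables: from derivatives to matrices}

The \emph{apolar ideal} $P^{\perp}$ of $P\in\Q[y_1,\ldots,y_m]$ consists of all $g\in\Q[t_1,\ldots,t_m]$ with $g(\partial_1,\ldots,\partial_m)P=0$, where $\partial_i=\partial/\partial y_i$.
The map $g\mapsto g(\partial)P$ identifies the quotient ring $\Q[\mathbf{t}]/P^{\perp}$ with $\partial^{<\infty}(P)$.
Under this identification, the multiplication table of $t_i$ is the matrix of $\partial_i$.
We use the construction of \cite{BT24} in this form, in which $P$ need not be homogeneous.

\begin{lemma}[cf.\ \cite{BT24}]\label{lem:tables}
Let $W$ be a $w$-dimensional space of polynomials that contains $P$ and is closed under partial derivatives, such as $\partial^{<\infty}(P)$.
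Fix a basis of $W$.
Let $A_i$ be the matrix of $\partial_i$, let $\vv$ be the coordinate vector of $P$, and let $\vu\tp$ represent evaluation at $\mathbf{0}$.
These form a table representation of $P$ of width $w$.
\end{lemma}
\begin{proof}
The operators $\partial_i$ commute, and they are nilpotent on $W$ because they lower degrees.
By Taylor's formula, $\exp(\sum_i a_i\partial_i)$ maps $P(\y)$ to $P(\y+\va)$.
Evaluating at $\y=\mathbf{0}$ gives $P(\va)$.
\end{proof}

\subsection{Concepts from probability}

For a function $F$ on $\R^n$, let $\E[F]$ be the expectation of $F(\xi)$, where $\xi_1,\ldots,\xi_n$ are independent standard real Gaussians.
Expectations of matrices are taken entrywise.
A nonzero real polynomial is nonzero on some open set, which gives the following.

\begin{observation}\label{obs:positive}
A polynomial $f\in\R[\x]$ is zero if and only if $\E[f^2]=0$.
\end{observation}

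We also need the standard Gaussian integral, which is proved by completing the square.

\begin{theorem}[see e.g.\ \cite{MP92}]\label{thm:gauss}
Let $q(\x)=c+\vb\tp\x+\frac12\x\tp H\x$ be a real quadratic, where $H$ is symmetric and $I-H$ is positive definite. Then
\[
   \E[e^{q}] = \det(I-H)^{-1/2}\cdot\exp\Big(c+\tfrac12\,\vb\tp(I-H)^{-1}\vb\Big).
\]
\end{theorem}

\section{Constructing identity tests from Gaussian integrals}

\subsection{Integrating over multiplication tables}

Write an admissible matrix polynomial of degree at most $2$ as
\begin{equation}\label{eq:quad}
   Q(\x)=C+\sum_{i=1}^n B_i\,x_i+\frac12\sum_{i,j=1}^n H_{i,j}\,x_ix_j,\qquad H_{i,j}=H_{j,i}.
\end{equation}
Its coefficients generate a commutative ring $\mathcal{R}$ of matrices.
We regard $B$ as a column of length $n$ over $\mathcal{R}$, and $H$ as an $n\times n$ matrix over $\mathcal{R}$.
Traces and transposes below refer only to the indices in $[n]$.
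Define the following elements of $\mathcal{R}$.
\begin{equation}\label{eq:kappa}
   \kappa_1=C+\frac12\tr(H),\qquad
   \kappa_k=\frac{1}{2k}\tr(H^k)+\frac12\,B\tp H^{k-2}B\quad\text{for } k\ge2 .
\end{equation}

\begin{lemma}\label{lem:integral}
If $Q$ in \eqref{eq:quad} is admissible of width $w$, then $\E[\exp Q]=\exp(\kappa_1+\cdots+\kappa_{w-1})$.
\end{lemma}
\begin{proof}
First take a real quadratic $q$ with coefficients $c,\vb,H$, and define real numbers $\kappa_k$ by \eqref{eq:kappa}.
Let $\tau$ be a sufficiently small real number.
Apply Theorem~\ref{thm:gauss} to $\tau q$, and use the expansions $-\log\det(I-\tau H)=\sum_{k\ge1}\tau^k\tr(H^k)/k$ and $(I-\tau H)^{-1}=\sum_{k\ge0}\tau^kH^k$.
Since $\E[e^{|\tau q|}]$ is finite, dominated convergence lets us integrate $e^{\tau q}$ term by term.
We get
\[
   \sum_{k\ge0}\frac{\tau^k}{k!}\,\E[q^k]=\exp\Big(\sum_{k\ge1}\kappa_k\tau^k\Big).
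\]
Comparing the coefficients of $\tau^k$ gives
\begin{equation}\label{eq:moments}
   \frac{\E[q^k]}{k!}=\sum_{j\ge0}\frac{1}{j!}\sum_{\substack{k_1,\ldots,k_j\ge1\\ k_1+\cdots+k_j=k}}\kappa_{k_1}\cdots\kappa_{k_j}.
\end{equation}

The expectation of any monomial is an integer.
So both sides of \eqref{eq:moments} are polynomials with rational coefficients in $c$, the $b_i$, and the $H_{i,j}$ with $i\le j$, and both are homogeneous of degree $k$.
They agree at all real points, so they are the same polynomial.
Therefore \eqref{eq:moments} remains true when we substitute the commuting matrices $C,B_i,H_{i,j}$.

After this substitution, every term of degree at least $w$ vanishes.
Summing \eqref{eq:moments} over all $k$ now proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The test squares the polynomial and then integrates.
We state it for an arbitrary admissible quadratic.

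\begin{lemma}\label{lem:test}
Given an admissible $Q$ of degree at most $2$ and rational vectors $\vu,\vv$, one can compute $\E[f^2]$ for $f=\vu\tp\exp(Q)\,\vv$ in deterministic polynomial time.
In particular, one can decide whether $f=0$.
\end{lemma}
\begin{proof}
Let $w$ be the width of $Q$.
By Observation~\ref{obs:closure}, $\widetilde Q=Q\otimes I+I\otimes Q$ is admissible, with width $w^2$ and degree at most $2$.
Let $\kappa_k$ be the matrices \eqref{eq:kappa} for $\widetilde Q$, and put $L=\sum_{k<w^2}\kappa_k$.
Observation~\ref{obs:closure} and Lemma~\ref{lem:integral} give
\[
   \E[f^2]=(\vu\otimes\vu)\tp\Big(\sum_{j<w^2}\frac{L^j}{j!}\Big)(\vv\otimes\vv).
\]

To evaluate this, store the matrix $H$ of $\widetilde Q$ as a rational block matrix of order $nw^2$.
Compute its first $w^2$ powers, then the $\kappa_k$, and then the first $w^2$ powers of $L$.
The $k$-th power of a rational matrix has bit length polynomial in $k$ and in the bit length of the matrix, as one sees by clearing denominators.
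So the computation takes polynomial time.
The last claim follows from Observation~\ref{obs:positive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Q(\x)=\sum_i q_i(\x)A_i$.
Its coefficients are linear combinations of the $A_i$, so it is admissible, and its degree is at most $2$.
By Definition~\ref{def:tables}, the polynomial $f=P(q_1,\ldots,q_m)$ equals $\vu\tp\exp(Q)\,\vv$.
Lemma~\ref{lem:test} decides whether it is zero.

Suppose that $f\neq0$.
Since $\deg f<2w$, some substitution $x_1=a$ with $a\in[2w]$ leaves it nonzero.
The $q_i$ still have degree at most $2$ after the substitution, so the test finds such an $a$.
Repeating this for $x_2,\ldots,x_n$ gives the required point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Lemma~\ref{lem:tables}, applied to the univariate polynomials of degree at most $e$, gives an explicit table representation of $y^e$ of width $e+1$.
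Observation~\ref{obs:closure} then gives one for $\sum_j c_j\prod_i y_{j,i}^{e_{j,i}}$ of width $\sum_j\prod_i(e_{j,i}+1)$, with the $c_j$ absorbed into $\vu$.
For \eqref{eq:model}, this width is at most $s(d+1)$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rmk:classical}
For \eqref{eq:model} itself, $\E[f^2]=\sum_{i,j}c_ic_j\,\E[q_i^{d_i}q_j^{d_j}]$, and each term involves only two quadratics.
So the first sentence of Corollary~\ref{cor:main} can also be derived by combining Observation~\ref{obs:positive} with moment computations in the style of \cite{MP92,Bar93}.
To our knowledge, this consequence for PIT has not been recorded.
For a general outer polynomial, that route calls for a decomposition into powers, and its cost depends on the length of the decomposition.
Multiplication tables replace this length by the dimension of partial derivatives.
\end{remark}

\begin{remark}[Number fields]
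Suppose that the coefficients lie in a number field, given by its multiplication table over $\Q$.
Replace each field element by the rational matrix of multiplication by that element.
Then $Q$ becomes an admissible rational quadratic, and $f$ becomes a matrix whose entries have the form required by Lemma~\ref{lem:test}.
So Theorem~\ref{thm:main} holds over number fields as well.
\end{remark}

\subsection{Two further consequences}

The tables need not be part of the input, because they can be learnt with the help of the following result.

\begin{theorem}[\cite{BLM26}]\label{thm:hitting}
For all $m,d,w$, there is an explicit (that is, polynomial-time constructible) set $\mathcal{H}\subseteq\Q^m$ of size $\poly(m,d,w)$ such that no nonzero $m$-variate polynomial $P$ with $\deg P\le d$ and $\DPD{P}\le w$ vanishes on all of $\mathcal{H}$.
\end{theorem}

\begin{corollary}\label{cor:outer}
Theorem~\ref{thm:main} also holds if $P$ is given by an evaluation oracle and a bound $w\ge\DPD{P}$.
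The running time is then polynomial in $w$, the bit length of the $q_i$, and the bit length of the answers of the oracle.
\end{corollary}
\begin{proof}
Let $W=\partial^{<\infty}(P)$ and $\rho=\dim W$.
Every element of $W$ has degree less than $w$ and at most $w$ independent derivatives.
So evaluation on the set $\mathcal{H}$ of Theorem~\ref{thm:hitting}, with $d=w$, is injective on $W$.

Take a shortest expression $P(\y+\z)=\sum_j g_j(\y)g'_j(\z)$.
The translates of $P$ span $W$, so both $\{g_j\}$ and $\{g'_j\}$ are bases of $W$.
Hence the matrix $(P(\va+\vb))_{\va,\vb\in\mathcal{H}}$ has rank $\rho$.
If $\rho=0$, then $P=0$.
Otherwise, find an invertible $\rho\times\rho$ submatrix $G=(P(\va_j+\vb_k))_{j,k}$.
The polynomials $P(\y+\vb_k)$ then form a basis of $W$, and in this basis the data of Lemma~\ref{lem:tables} are
\[
   A_i=G^{-1}\big(\partial_iP(\va_j+\vb_k)\big)_{j,k},\qquad \vv=G^{-1}\big(P(\va_j)\big)_j,\qquad \vu=\big(P(\vb_k)\big)_k .
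\]
The values of $\partial_iP$ are obtained from the oracle by univariate interpolation.
\end{proof}

Sums of powers of quadratics also arise as moments of Gaussian mixtures.
A distribution on $\R^n$ has $\binom{n+d}{d}$ moments of order at most $d$, and our test compares them without listing them.

\begin{corollary}
Given two finite mixtures of Gaussians on $\R^n$ with rational weights, means and covariances, and given $d$ in unary, one can decide in deterministic polynomial time whether all their moments of order at most $d$ agree.
\end{corollary}
\begin{proof}
The Gaussian with mean $\mu$ and covariance $\Sigma$ has moment generating function $\exp(\mu\tp\x+\frac12\x\tp\Sigma\x)$.
Let $J$ be the multiplication table of $t$ in $\Q[t]/\langle t^{d+1}\rangle$, and put $Q=(\mu\tp\x)J+\frac12(\x\tp\Sigma\x)J^2$.
For $k\le d$, the coefficient of $J^k$ in $\exp Q$ is the homogeneous part of degree $k$ of the generating function.
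So its truncation to degree $d$ equals $\vu\tp\exp(Q)\,\vv$, where $\vv$ represents $1$ and $\vu$ is the all-ones vector.
Form the difference of the two mixtures using Observation~\ref{obs:closure}, and apply Lemma~\ref{lem:test}.
\end{proof}

\section{The Determinant}\label{sec:det}

We now take the outer polynomial to be the $k\times k$ determinant $\Det_k$.
It has only $\binom{2k}{k}$ independent derivatives, but we know of no way to write it as a sum of $2^{O(k)}$ powers of linear forms.
It therefore shows what the tables add to the route in Remark~\ref{rmk:classical}.

\subsection{Tables for the determinant}

We recall the tables used in \cite{BP21,BT24}.
Let $Y=(y_{i,j})$ be a symbolic $k\times k$ matrix.
For $S,T\subseteq[k]$ of equal size, let $\Delta_{S,T}$ be its minor on the rows $S$ and columns $T$, with $\Delta_{\emptyset,\emptyset}=1$.
These $\binom{2k}{k}$ polynomials are linearly independent, since no two of them share a monomial.
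If $i$ is the $a$-th element of $S$ and $j$ is the $b$-th element of $T$, then
\[
   \frac{\partial}{\partial y_{i,j}}\,\Delta_{S,T}=(-1)^{a+b}\,\Delta_{S\setminus\{i\},\,T\setminus\{j\}} .
\]
The derivative is zero if $i\notin S$ or $j\notin T$.
So Lemma~\ref{lem:tables} gives explicit tables $A_{i,j}$ of width at most $4^k$.
Observation~\ref{obs:closure} and Theorem~\ref{thm:main} now give the following.

\begin{corollary}
A rational linear combination of $k\times k$ determinants whose entries have degree at most $2$, of total bit length $N$, can be tested for being zero in deterministic time $2^{O(k)}\cdot N^{O(1)}$.
\end{corollary}

\subsection{A worked example}

Let $\gamma\in\Q$, and consider
\[
   f(x)=\det\begin{pmatrix}x^2&x\\ x&\gamma\end{pmatrix}.
\]
Write $\widetilde A_{i,j}=A_{i,j}\otimes I+I\otimes A_{i,j}$, and put $U=\widetilde A_{1,1}$, $V=\widetilde A_{1,2}+\widetilde A_{2,1}$ and $Z=\widetilde A_{2,2}$.
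Then $\widetilde Q=\gamma Z+Vx+Ux^2$, and \eqref{eq:kappa} gives
\[
  \kappa_1=\gamma Z+U,\qquad \kappa_2=U^2+\tfrac12V^2,\qquad \kappa_3=\tfrac43U^3+UV^2,\qquad \kappa_4=2U^4+2U^2V^2 .
\]
Let $\lambda(X)=(\vu\otimes\vu)\tp X(\vv\otimes\vv)$, so that $\lambda(\exp(aU+bV+cZ))=(ac-b^2)^2$.
Comparing coefficients gives $\lambda(U^2Z^2)=4$, $\lambda(UV^2Z)=-4$ and $\lambda(V^4)=24$, and shows that $\lambda$ vanishes on all other monomials in $U,V,Z$.
Hence
\begin{align*}
  \E[f^2]&=\lambda\Big(\tfrac1{24}\kappa_1^4+\tfrac12\kappa_1^2\kappa_2+\tfrac12\kappa_2^2+\kappa_1\kappa_3+\kappa_4\Big)\\
         &=\gamma^2+(2\gamma^2-2\gamma)+3-4\gamma+0\;=\;3(\gamma-1)^2 .
\end{align*}
The test reports an identity exactly when $\gamma=1$, in agreement with $f=(\gamma-1)x^2$.

\section{Higher degrees in few variables}

For inner polynomials of degree more than $2$, we have no substitute for Lemma~\ref{lem:integral}.
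We use a different consequence of commutativity, namely that $\exp Q$ satisfies linear differential equations with low-degree coefficients.
These equations let us halve the number of variables repeatedly.

\subsection{Differential equations from the tables}

Let $f$ be as in Theorem~\ref{thm:few}.
By adding unused variables, which at most doubles $n$, we may assume that $n$ is a power of two.
Substituting the $q_i$ into the tables of $P_j$ gives $P_j(q_1,\ldots,q_m)=\vu_j\tp\exp(Q_j)\,\vv_j$, with $Q_j$ admissible of degree at most $\delta$.

Stack the columns $\x^{\ve_j}\exp(Q_j)\,\vv_j$ into a column $\vh(\x)$, whose length $r$ is at most $N$.
Concatenate the rows $\vu_j\tp$ into a row $\vc^{\mathrm{in}}$.
Then
\begin{equation}\label{eq:system}
   f=\vc^{\mathrm{in}}\,\vh\qquad\text{and}\qquad
   \theta_i\vh=M_i\,\vh,\quad\text{where } M_i=\bigoplus_{j}\big(e_{j,i}I+\theta_iQ_j\big).
\end{equation}
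For a row $\vc$ of $r$ polynomials, define $\nabla_i\vc=\theta_i\vc+\vc M_i$.
By \eqref{eq:system}, we have $\theta_i(\vc\,\vh)=(\nabla_i\vc)\,\vh$, and $\nabla_i$ raises degrees by at most $\delta$.
Both facts remain true if some variables other than $x_i$ are fixed to constants in $\vh$ and $M_i$.

For $\ell=n,n/2,\ldots,2$, set
\[
   k_\ell=\lfloor 4r^{2/\ell}\rfloor+1,\qquad D_n=0,\qquad D_{\ell/2}=D_\ell+\delta\,\ell\,k_\ell .
\]
Note that $k_\ell^{\ell/2}>2^\ell r$ and $k_\ell\le5r^{2/\ell}$.

\begin{definition}[Task]
A \emph{task of level $\ell$} consists of a set $T\subseteq[n]$ of size $\ell$, an assignment $\va$ of positive integers to the variables outside $T$, and a list $\mathcal{L}$ of $\Q$-linearly independent rows in $\Q[\x_T]^r$ of degree at most $D_\ell$.
The task \emph{vanishes} if $\vc(\x_T)\,\vh(\x_T,\va)$ is the zero polynomial for every $\vc\in\mathcal{L}$.
\end{definition}

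We may assume that $\vc^{\mathrm{in}}\neq0$.
Then $f=0$ exactly when the task of level $n$ with $\mathcal{L}=\{\vc^{\mathrm{in}}\}$ vanishes.

\subsection{Halving the number of variables}

Fix a task $(T,\va,\mathcal{L})$ of level $\ell\ge2$, and substitute $\va$ into $\vh$ and the $M_i$.
Put $k=k_\ell$, $D=D_{\ell/2}$ and $\Gamma=\{0,\ldots,k-1\}^T$.
For $\vc\in\mathcal{L}$ and $\beta\in\Gamma$, let $\vc_\beta$ be obtained from $\vc$ by applying each $\nabla_i$ exactly $\beta_i$ times, in increasing order of $i$.
Then $\vc_\beta$ has degree at most $D$, and $\vc_\beta\,\vh=\theta^\beta(\vc\,\vh)$.

We call $\beta\in\Gamma$ \emph{dependent for $\vc$} if there are polynomials $p\neq0$ and $p_\gamma$ in $\Q[\x_T]$, all of degree at most $D$, such that
\begin{equation}\label{eq:dependent}
    p\cdot\vc_\beta=\sum_{\gamma\in\Gamma,\ \gamma\prec\beta}p_\gamma\cdot\vc_\gamma .
\end{equation}
Otherwise we call $\beta$ \emph{independent}.
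Equation~\eqref{eq:dependent} is an identity between explicit rows and does not involve $\vh$, so linear algebra finds such polynomials whenever they exist.

\begin{lemma}\label{lem:count}
For each $\vc\in\mathcal{L}$, at most $2^\ell r$ elements of $\Gamma$ are independent.
\end{lemma}
\begin{proof}
Consider the rows $\x^{\ve}\vc_\beta$, where $\beta$ is independent and $\x^{\ve}$ is a monomial in $\x_T$ of degree at most $D$.
They are linearly independent over $\Q$, because the largest $\beta$ occurring in a nontrivial relation would be dependent.
They all have degree at most $2D$.
So the number of independent $\beta$ is at most
\[
   r\binom{\ell+2D}{\ell}\Big/\binom{\ell+D}{\ell}=r\prod_{i=1}^{\ell}\frac{2D+i}{D+i}\le 2^\ell r.\qedhere
\]
\end{proof}

For every $\vc\in\mathcal{L}$ and every $\beta$ that is dependent for $\vc$, choose one relation \eqref{eq:dependent}.
Then choose a single point $\vb$, with positive integer coordinates indexed by $T$, at which none of the chosen polynomials $p$ vanishes.

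For each $S\subseteq T$ of size $\ell/2$, we define a \emph{child} task of level $\ell/2$.
Its free variables are those in $T\setminus S$, and its assignment is $(\va,\vb_S)$.
Its list is a maximal linearly independent subset of
\[
    \big\{\,\vc_\beta|_{\x_S=\vb_S}\ :\ \vc\in\mathcal{L},\ \beta\in\Gamma \text{ supported on } S\,\big\}.
\]

\begin{lemma}\label{lem:halve}
A task vanishes if and only if all its children vanish.
\end{lemma}
\begin{proof}
If the task vanishes then so do its children, since their polynomials are restrictions of derivatives of the zero polynomial.

Conversely, suppose that $F=\vc\,\vh$ is nonzero for some $\vc\in\mathcal{L}$.
The numbers $(\theta^\alpha F)(\vb)$, for $\alpha\in\N^T$, are the derivatives at $\mathbf{0}$ of the analytic function $\z\mapsto F\big((b_ie^{z_i})_{i\in T}\big)$.
This function is nonzero because all $b_i>0$.
Let $\alpha$ be the $\prec$-least vector with $(\theta^\alpha F)(\vb)\neq0$.

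We claim that every $\beta\in\Gamma$ with $\beta\le\alpha$ is independent for $\vc$.
If such a $\beta$ were dependent, then multiplying its chosen relation by $\vh$ would give
\[
    p\cdot\theta^\beta F=\sum_{\gamma\in\Gamma,\ \gamma\prec\beta}p_\gamma\cdot\theta^\gamma F .
\]
Apply $\theta^{\alpha-\beta}$ to both sides, expand by the product rule, and evaluate at $\vb$.
One of the resulting terms is $p(\vb)\cdot(\theta^\alpha F)(\vb)$, which is nonzero.
Every other term has a factor $(\theta^{\alpha'}F)(\vb)$ with $\alpha'\prec\alpha$, and is therefore zero.
This contradiction proves the claim.

The claim and Lemma~\ref{lem:count} give
\[
    \prod_{i\in T}\min(\alpha_i+1,\,k)\le 2^\ell r<k^{\ell/2}.
\]
So fewer than $\ell/2$ coordinates have $\alpha_i\ge k$.
Choose a set $S$ of $\ell/2$ coordinates with $\alpha_i<k$, and let $\beta\in\Gamma$ agree with $\alpha$ on $S$ and be zero elsewhere.
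The polynomial $(\theta^\beta F)|_{\x_S=\vb_S}$ is nonzero, since applying $\theta^{\alpha-\beta}$ to it and evaluating at $\vb_{T\setminus S}$ gives $(\theta^\alpha F)(\vb)$.
Its row $\vc_\beta|_{\x_S=\vb_S}$ lies in the span of the list of the child for $S$.
Hence that child does not vanish.
\end{proof}

\subsection{Proof of Theorem \ref{thm:few}}

The algorithm applies Lemma~\ref{lem:halve} recursively, starting from the task for $f$.
At level $1$ only one variable is free, and the algorithm expands each univariate polynomial $\vc\,\vh$ directly.
Correctness follows from the lemma, so it remains to bound the running time.

\paragraph*{Number of tasks.}
A task of level $\ell$ has at most $2^\ell$ children.
So each level contains at most $2^{n+n/2+\cdots}\le4^n$ tasks.

\paragraph*{Size of a task.}
Put $K=(140\delta)^nr^2$.
Since $k_{\ell'}\le k_\ell$ for $\ell'\ge\ell$, we have $D=D_{\ell/2}\le2\delta nk_\ell$.
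Using $(n/\ell)^\ell\le\binom{n}{\ell}\le2^n$, we get
\[
   \binom{\ell+2D}{\ell}\le\Big(\frac{5e\,\delta\,n\,k_\ell}{\ell}\Big)^{\ell}\le(25e\delta)^\ell\,r^2\,(n/\ell)^\ell\le K .
\]
In particular $D\le K$.
We also have $|\Gamma|=k_\ell^\ell\le5^\ell r^2\le K$.

Each list is linearly independent, so it has at most $rK$ rows.
This is why we use one point $\vb$ for the whole list: the rows of a child lie in one space of dimension at most $rK$, and their number does not multiply from level to level.

Each instance of \eqref{eq:dependent} is a linear system with at most $K^2$ unknowns and $rK$ equations, and a task involves at most $rK^2$ instances.
To find $\vb$, fix its coordinates one at a time, keeping all the chosen polynomials $p$ nonzero.
Each $p$ excludes at most $D$ values of a coordinate, so values in $[rK^3+1]$ suffice.

\paragraph*{Bit lengths.}
Every row is obtained from $\vc^{\mathrm{in}}$ by at most $\sum_\ell \ell k_\ell\le10nr$ applications of operators $\nabla_i$, together with substitutions of integers from $[rK^3+1]$.
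Its degree never exceeds $10\delta nr$.
The solutions of the linear systems are used only to choose $\vb$, and never enter a row.
Hence all coefficients of all rows have bit length $\poly(N,n,\delta)$.
The same bound holds for the degrees and coefficients of the univariate polynomials at level $1$.

The total time is therefore $4^n\cdot\poly(K,N)=(2\delta)^{O(n)}\cdot N^{O(1)}$. \qed

\subsection{Divisibility of sparse polynomials}

The reduction below is a variant of the one given by Forbes~\cite{For15}.

\begin{proof}[Proof of Corollary~\ref{cor:div}]
Regard $f$ as a polynomial in the variables that do not occur in $g$.
Then $g$ divides $f$ exactly when it divides every coefficient.
So we may assume that there are only $t$ variables.

Let $\mathbb{F}_i$ be the field of rational functions in the variables other than $x_i$.
Every irreducible factor of $g$ involves some $x_i$.
By Gauss's lemma it stays irreducible in $\mathbb{F}_i[x_i]$, with the same multiplicities in $f$ and in $g$.
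Thus $g$ divides $f$ if and only if it does so in $\mathbb{F}_i[x_i]$ for every $i\in[t]$.

Fix $i$, and write $g=\sum_{j=0}^{e}g_jx_i^j$ with $g_e\ne0$, and $f=\sum_{k=0}^df_kx_i^k$.
Here $1\le e\le\delta$ and $d\le N$.
Pseudo-division computes, in time $N^{O(\delta)}$, integer polynomials $R_{k,j}(y_0,\ldots,y_e)$ of degree at most $d$ such that
\[
    y_e^d\,z^k\equiv\sum_{j<e}R_{k,j}(\y)\,z^j\pmod{y_0+y_1z+\cdots+y_ez^e}\qquad\text{for }0\le k\le d .
\]
So $g$ divides $f$ in $\mathbb{F}_i[x_i]$ exactly when $\sum_kf_k\cdot R_{k,j}(g_0,\ldots,g_e)=0$ for all $j<e$.
Applying Lemma~\ref{lem:tables} to the space of all polynomials of degree at most $d$ gives each $R_{k,j}$ a table representation of width at most $(d+1)^{\delta+1}$.
Once each $f_k$ is split into monomials, these identities are instances of Theorem~\ref{thm:few}, with at most $t$ variables and bit length $N^{O(\delta)}$.
\end{proof}

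\section{Discussion}

The multiplication tables of an apolar ideal remain useful after we substitute nonlinear polynomials into them, even though the composition may have exponentially many independent derivatives.
For quadratics they give a polynomial-time whitebox test.
For every constant degree they give such a test when there are logarithmically many variables.

Question~\ref{q:main} remains open for $\delta\ge3$ with many variables.
Even for $\delta=2$, our algorithm reads the quadratics, so it does not provide a hitting set.
It also relies on positivity, so it does not apply over finite fields.

Finally, can Theorem~\ref{thm:main} be extended to summands with arbitrary monomial factors, as in Theorem~\ref{thm:few}?
At present, a factor $\x^{\ve}$ multiplies the width by $\prod_i(e_i+1)$.
By the reduction of Forbes~\cite{For15}, removing this cost would give a deterministic polynomial-time test for whether an arbitrary quadratic divides a sparse polynomial.

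\end{document}
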